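\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\oti}{\otimes}
\newcommand{\II}{II$_1$}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CP}{CP}

\title[Uniqueness of minimal actions]
{A short proof of the uniqueness of minimal actions of a compact Kac algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L10; Secondary 46L40, 46L67}

\begin{document}

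\begin{abstract}
Masuda and Tomatsu proved that any two minimal actions of a compact Kac
algebra with amenable dual on the AFD factor of type II$_1$ are conjugate.
We give a short self-contained proof, which needs neither a Rohlin type
theorem nor 2-cohomology vanishing.
It rests on invariant F{\o}lner projections, a sum with random signs,
and Elliott's intertwining argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
T.~Masuda and R.~Tomatsu in \cite{MT1}: all minimal actions of a compact
Kac algebra $\bG$ with amenable dual on the approximately finite
dimensional (AFD) factor of type \II\ are mutually conjugate.
This covers every second countable compact group.
An action is called minimal if its spectrum is full and its fixed point
algebra is an irreducible subfactor \cite{ILP}.

For finite groups the result is due to V.~F.~R.~Jones \cite{Jo}, and for
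duals of discrete amenable groups it amounts to A.~Ocneanu's theorem on
outer actions \cite{Oc}. For compact groups it was announced by Ocneanu,
and S.~Popa and A.~Wassermann \cite{PW} derived the case of Lie groups from
the classification of amenable subfactors \cite{Po2}.
The proof in \cite{MT1} takes place on the discrete dual of $\bG$.
It uses Popa's local quantization to build Rohlin towers, proves two
2-cohomology vanishing theorems and an approximate 1-cohomology vanishing
theorem, and ends with an Evans--Kishimoto intertwining of cocycles.
The later extensions to type III factors \cite{MT2}, \cite{MT3} and to
amenable $C^*$-tensor categories \cite{To} are also built on Rohlin towers.
Recently C.~Houdayer and A.~Marrakchi \cite{HM} have used equivariant
correspondences to deduce the Rohlin property of actions of amenable
locally compact groups from faithfulness and triviality of a bicentralizer.
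Their uniqueness results for outer actions then appeal to the
classification of Rohlin actions.

We never pass to the dual. Instead we classify equivariant embeddings
between two minimal actions $(M,\alpha)$ and $(N,\beta)$.
In \S3 we take a matrix subfactor of $M$ and average its Jones projection
over $\bG$. The spectral projections of the average are invariant, have
finite rank, and almost commute with $M$. Compression by them gives
approximate embeddings of $M$ into $N$.
In \S4 the same projections give uniqueness.
If $x_1,\dots,x_n\in M$ is an orthonormal basis of the range of one of them,
then $s\mapsto\sum_i x_isx_i^*$ sends invariant elements to invariant
elements. A random sum of such elements almost commutes with $M$, but with
no prescribed nontrivial projection in the commutant of $M$.
Hence the invariant part of the relative commutant of $M$ in $N^\omega$ is
a factor, and any two approximate embeddings are equivalent.
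In \S5 the conjugacy follows by Elliott's argument.

Apart from textbook facts on finite von Neumann algebras and their
ultrapowers, we quote only the Powers--St{\o}rmer inequality.
In particular we use no result of \cite{MT1}, no local quantization, and
not Connes's theorem on injective factors. Amenability of the dual is not
used either. This is no gain in generality, since S.~Vaes \cite{Va} has
shown that it follows from the existence of the action.
The methods of \cite{MT1} also classify certain actions of the dual on
general McDuff factors, which we do not discuss.

The closest model for our argument is U.~Haagerup's proof that injectivity
implies hyperfiniteness \cite{Ha1}, \cite{Ha2}. Trace preserving completely
positive approximations, and the passage from a family of approximate
intertwiners to a single one by a random sum and a fourth moment estimate,
come from there. The use of spectral projections is A.~Connes's
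\cite{Co}, and Popa \cite{Po1} built approximate matrix units from bases of
F{\o}lner subspaces. The averaging in \S3 is a concrete form of the fact that
actions of compact Kac algebras are amenable; see \cite{DR}.
Lemma~\ref{lem:matrix} is a version of Wassermann's stability argument
\cite{Wa}, which also appears in \cite{MT1}.
The arguments in \S5 are standard in the classification of $C^*$-algebras
\cite{El}, \cite{Ga}. Our contribution is the combination in
Theorems~\ref{thm:folner} and~\ref{thm:factor}, which carries out
Haagerup's method inside the fixed point algebra and makes the analysis of
the dual action unnecessary.

\section{Preliminaries}

\subsection{Notations}
The symbol $\oti$ stands for the tensor product of von Neumann algebras or
of Hilbert spaces, and $U(M)$ for the unitary group of $M$.
The tracial state of a finite factor is always written $\tau$, and
$\|x\|_2=\tau(x^*x)^{1/2}$. The same notation $\|\cdot\|_2$ is used for
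tensor products of tracial states.
The AFD factor of type \II\ is the one generated by an increasing sequence
of unital matrix subalgebras.
On $B(H)$ we have the usual trace $\Tr$, the trace norm $\|\cdot\|_{\Tr}$
and the Hilbert--Schmidt norm $\|\cdot\|_{\HS}$.
The Powers--St{\o}rmer inequality \cite{PS} states that
\begin{equation}\label{eq:PS}
\|a^{1/2}-b^{1/2}\|_{\HS}^2\leq\|a-b\|_{\Tr}
\end{equation}
for positive trace class operators $a$ and $b$.

We abbreviate ``unital completely positive'' to ucp.
A trace preserving ucp map $\phi$ between tracial von Neumann algebras is
normal and contractive for $\|\cdot\|_2$.
If it is isometric for $\|\cdot\|_2$, then it is a $*$-homomorphism.
Indeed, the positive element $\phi(x^*x)-\phi(x)^*\phi(x)$ then has trace
zero for every $x$, and we may polarize.

\subsection{Kac algebras and their actions}
We fix a compact Kac algebra $\bG=(A,\delta,h)$.
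Thus $A$ is a von Neumann algebra, $\delta\colon A\to A\oti A$ is a
coassociative unital injective normal $*$-homomorphism, and $h$ is a
faithful normal tracial state with
\[
(\id\oti h)\delta(a)=h(a)1=(h\oti\id)\delta(a)\quad\mbox{for all }a\in A.
\]
An \emph{action} on a von Neumann algebra $M$ is a unital injective normal
$*$-homomorphism $\alpha\colon M\to M\oti A$ such that
$(\alpha\oti\id)\alpha=(\id\oti\delta)\alpha$.
By the invariance of $h$, the map $E_\alpha=(\id\oti h)\alpha$ is a normal
conditional expectation onto $M^\alpha=\{x\mid\alpha(x)=x\oti1\}$, and
\begin{equation}\label{eq:E}
(E_\alpha\oti\id)\alpha(x)=E_\alpha(x)\oti1.
\end{equation}
As in \cite{MT1}, we call $\alpha$ \emph{minimal} if
$(M^\alpha)'\cap M=\C$ and the elements $(\chi\oti\id)\alpha(x)$, with
$\chi\in M_*$ and $x\in M$, span a $\sigma$-weakly dense subspace of $A$.
A normal ucp map $\phi\colon M\to N$ is \emph{equivariant} for actions
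$\alpha$ and $\beta$ if $\beta\phi=(\phi\oti\id)\alpha$.
The actions are \emph{conjugate} if there is an equivariant isomorphism.

A \emph{representation} on a Hilbert space $H$ is a unitary
$W\in B(H)\oti A$ with $(\id\oti\delta)(W)=W_{12}W_{13}$.
It defines the action $T\mapsto W(T\oti1)W^*$ on $B(H)$.
Maps are applied to matrices entrywise, and a representation $U\in M_n(A)$
is also viewed as a matrix over $1\oti A\subset M\oti A$.
If $\alpha$ is an action on $M$, then $x\mapsto U\alpha(x)U^*$ is an action
on $M_n(M)$.

\subsection{Minimal actions}
We start with the usual averaging over an irreducible subfactor.

\begin{lem}\label{lem:average}
Let $N$ be a finite factor and $P\subset N$ a von Neumann subalgebra with
$P'\cap N=\C$. Let $Y\subset N$ be finite and $\varepsilon>0$.
\begin{enumerate}
\item There is a convex combination $T$ of the maps $\Ad u$, $u\in U(P)$,
such that $\|T(y)-\tau(y)1\|_2<\varepsilon$ for all $y\in Y$.
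\item There are self-adjoint $s_1,\dots,s_m\in P$ such that
$\|\sum_l s_lys_l-\tau(y)1\|_2<\varepsilon$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The closed convex hull of $\{(uyu^*)_{y\in Y}\mid u\in U(P)\}$ in
$L^2(N)^Y$ lies in $N^Y$. Its unique element of least norm commutes with
$P$. Hence its entries are scalars, and it equals $(\tau(y)1)_{y\in Y}$.

(2). Write $T=\sum_j t_j\Ad u_j$ and put $T'=\sum_j t_j\Ad u_j^*$.
Since $T'$ is unital and contracts $\|\cdot\|_2$, the map $T'T$ also
satisfies the estimate in (1). It is a convex combination of maps
$\frac12(\Ad w+\Ad w^*)$ with $w=u_i^*u_j$. If $w=a+ib$ with $a,b$
self-adjoint, then $\frac12(wyw^*+w^*yw)=aya+byb$.
\end{proof}

Let $\beta$ be a minimal action on a factor $N$ of type \II.
Then $N^\beta$ is a factor. It is of type \II, because a matrix subalgebra
of $N$ has a nontrivial relative commutant.
The normal state $\tau E_\beta$ is invariant under $\Ad u$ for
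$u\in U(N^\beta)$, so it equals $\tau$ by Lemma~\ref{lem:average} (1).
Applying $\tau\oti\id$ to \eqref{eq:E}, we get
\begin{equation}\label{eq:trace}
(\tau\oti\id)\beta(x)=\tau(x)1\quad\mbox{for all }x\in N.
\end{equation}

The next lemma is the only place where we use the density condition in the
definition of minimality.

\begin{lem}\label{lem:matrix}
Let $\beta$ be a minimal action on a factor $N$ of type \II.
For a representation $U\in M_n(A)$ and a nonzero projection $q\in N^\beta$,
there is a $*$-homomorphism $\iota\colon M_n(\C)\to N$ such that
$\iota(1)=q$ and
\[
\beta(\iota(b))=(\iota\oti\id)(U(b\oti1)U^*)
\quad\mbox{for all }b\in M_n(\C).
\]
\end{lem}

\begin{proof}
Put $V=1\oplus U$, with rows and columns indexed by $0,\dots,n$, and let
$e_{ij}$ be the scalar matrix units. Let $Q$ be the fixed point algebra of
the action $\gamma(x)=V\beta(x)V^*$ on $M_{n+1}(N)$.
We claim that $Q$ is a factor.

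Let $z$ be a central projection of $Q$. It commutes with
$\diag(x,\dots,x)\in Q$ for all $x\in N^\beta$, so it is a scalar matrix.
It also commutes with $e_{00}\in Q$. Replacing $z$ by $1-z$ if necessary,
we may assume $e_{00}z=0$. For $y\in N$, the element
\[
x=E_\gamma(ye_{j0})=(\id\oti h)\big(V\beta(y)e_{j0}\big)\in Q
\]
satisfies $x=xe_{00}$, and hence $zx=xz=0$.
Applying $\chi\in N_*$ to the $(i,0)$ entry of $zx$ gives
\[
h\big((zV)_{ij}\,(\chi\oti\id)\beta(y)\big)=0.
\]
By minimality $(zV)_{ij}=0$ for all $i,j$. Thus $z=0$, and the claim holds.

Take a projection $f\in N^\beta$ with $\tau(f)=\tau(q)/n$.
The projections $\diag(q,0,\dots,0)$ and $\diag(0,f,\dots,f)$ lie in $Q$
and have the same trace, so they are equivalent in $Q$.
This gives a row $r\in M_{1,n}(N)$ with
\[
rr^*=q,\qquad r^*r=\diag(f,\dots,f),\qquad\beta(r)=(r\oti1)U.
\]
Then $\iota(b)=rbr^*$ has the required properties.
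\end{proof}

\section{F{\o}lner type theorem}

In this section and the next, $M$ is the AFD factor of type \II\ with a
minimal action $\alpha$. We let $M$ act on $H=L^2(M)$ by left
multiplication and write $\hat x\in H$ for the vector given by $x\in M$.

\subsection{Invariant F{\o}lner projections}
We first recall the unitary implementation of $\alpha$.

\begin{lem}\label{lem:W}
The formula $W(\hat x\oti\eta)=\alpha(x)(\hat1\oti\eta)$, for $x\in M$ and
$\eta\in L^2(A,h)$, defines a representation $W$ on $H$ such that
$\alpha(x)=W(x\oti1)W^*$.
\end{lem}

\begin{proof}
By \eqref{eq:trace}, $W$ is an isometry. It commutes with $1\oti A'$, so it
lies in $B(H)\oti A$, and clearly $W(x\oti1)=\alpha(x)W$.
Both $(\id\oti\delta)(W)$ and $W_{12}W_{13}$ send $\hat x\oti\zeta$ to
$\big((\id\oti\delta)\alpha(x)\big)(\hat1\oti\zeta)$, so they are equal.
For $e=WW^*$ we therefore have
\[
(\id\oti\delta)(e)=W_{12}e_{13}W_{12}^*\leq W_{12}W_{12}^*=e_{12}.
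\]
The faithful map $\id\oti h\oti\id$ takes the same value on the two ends.
Hence $W_{12}(1-e_{13})W_{12}^*=0$, and $e=1$.
\end{proof}

\begin{defn}
A nonzero finite rank projection $p\in B(H)$ is \emph{admissible} if
$p\oti1$ commutes with $W$ and $pH\subset\{\hat x\mid x\in M\}$.
An \emph{admissible family} $\mF=(c_k,p_k)_{k\geq1}$ is a finite or
infinite sequence of numbers $c_k>0$ and admissible projections $p_k$ with
\begin{equation}\label{eq:family}
\sum_k c_k\Tr(p_kx)=\tau(x)\quad\mbox{for all }x\in M.
\end{equation}
It defines a seminorm on $M$ by
$\|x\|_\mF^2=\sum_k c_k\|[p_k,x]\|_{\HS}^2$.
\end{defn}

Let $p$ be admissible and $\hat x_1,\dots,\hat x_n$ an orthonormal basis of
$pH$. We call the row $X=(x_1,\dots,x_n)$ a \emph{basis} of $p$.
The restriction $W(p\oti1)$ is a representation $U\in M_n(A)$.
The definition of $W$ gives $\alpha(x_j)=\sum_i x_i\oti U_{ij}$, that is,
\begin{equation}\label{eq:row}
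\alpha(X)=(X\oti1)U.
\end{equation}
By Lemma~\ref{lem:W}, the compression $x\mapsto pxp$ from $M$ to
$B(pH)=M_n(\C)$ is equivariant for $\alpha$ and $b\mapsto U(b\oti1)U^*$.
We also note that for self-adjoint $y\in M$,
\begin{equation}\label{eq:comm}
\|[p,y]\|_{\HS}^2=2\Tr(py^2)-2\Tr(pypy).
\end{equation}

\begin{thm}\label{thm:folner}
There are admissible families $\mF_n$, $n\in\N$, such that
$\|x\|_{\mF_n}\to0$ for every $x\in M$.
\end{thm}

\begin{proof}
\textbf{Step A}. We construct almost central invariant density operators.

Let $B_1\subset B_2\subset\cdots$ be unital matrix subalgebras generating
$M$. Let $e_n$ be the projection of $H$ onto $L^2(B_n)$ and
$\sigma_n=e_n/\Tr(e_n)$. Then $\sigma_n$ commutes with $B_n$.
Computing with the basis of normalized matrix units, we see that
$\Tr(\sigma_nx)=\tau(x)$ for all $x\in M$.

The action $\gamma(T)=W(T\oti1)W^*$ on $B(H)$ extends $\alpha$.
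Since $\Tr\oti h$ is a trace, $E_\gamma$ preserves $\Tr$.
Put $\rho_n=E_\gamma(\sigma_n)$. This is a positive operator of trace one,
and $\rho_n\oti1$ commutes with $W$.
With the state $\nu_n=\Tr(\sigma_n\,\cdot\,)\oti h$ on $B(H)\oti A$, we have
\[
\Tr(\rho_nT)=\Tr(\sigma_nE_\gamma(T))=\nu_n(\gamma(T))
\quad\mbox{for all }T\in B(H).
\]
The restriction of $\nu_n$ to $M\oti A$ is $\tau\oti h$. In particular
\begin{equation}\label{eq:rho}
\Tr(\rho_nx)=\tau(x)\quad\mbox{for all }x\in M.
\end{equation}
Fix $x\in M$, and let $R_n$ be the difference between $\alpha(x)$ and its
trace preserving conditional expectation onto $B_n\oti A$.
Then $\|R_n\|_2\to0$. Since $h$ is a trace, $B_n\oti A$ lies in the
centralizer of $\nu_n$, and so
\[
\Tr([\rho_n,x]T)=\nu_n([\alpha(x),\gamma(T)])=\nu_n([R_n,\gamma(T)]).
\]
The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:central}
\|[\rho_n,x]\|_{\Tr}\leq2\|R_n\|_2\to0.
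\end{equation}

\textbf{Step B}. We pass to spectral projections.

Write $\rho=\rho_n$ and let $\mu_1>\mu_2>\cdots$ be its distinct nonzero
eigenvalues, followed by $0$ if there are finitely many.
For $\mu_k>0$, put $p_k=1_{[\mu_k,\infty)}(\rho)$ and
$c_k=\mu_k-\mu_{k+1}$. Then $\rho=\sum_kc_kp_k$, so \eqref{eq:family}
follows from \eqref{eq:rho}. Each $p_k$ has finite rank, and $p_k\oti1$
commutes with $W$. A unit vector $\xi\in p_kH$ satisfies
\[
c_k\|x\xi\|^2\leq c_k\Tr(p_kx^*x)\leq\|x\|_2^2\quad\mbox{for all }x\in M.
\]
Thus $\xi$ is a bounded vector, and so comes from an element of $M$.
Hence $\mF_n=(c_k,p_k)_k$ is an admissible family.

Take an orthonormal basis of $H$ consisting of eigenvectors of $\rho$, with
eigenvalues $\lambda_i\geq0$, and let $(u_{ij})$ be the matrix of
$u\in U(M)$. The sum of the $c_k$ over those $k$ for which exactly one of
$\lambda_i,\lambda_j$ is at least $\mu_k$ equals $|\lambda_i-\lambda_j|$.
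By the Cauchy--Schwarz inequality and \eqref{eq:PS},
\begin{align*}
\|u\|_{\mF_n}^2
&=\sum_{i,j}|\lambda_i-\lambda_j|\,|u_{ij}|^2\\
&\leq\|\rho^{1/2}u-u\rho^{1/2}\|_{\HS}\,\|\rho^{1/2}u+u\rho^{1/2}\|_{\HS}
\leq2\|[\rho_n,u]\|_{\Tr}^{1/2}.
\end{align*}
This tends to $0$ by \eqref{eq:central}, and the unitaries span $M$.
\end{proof}

\subsection{Asymptotic embeddings}
Let $\beta$ be a minimal action on a factor $N$ of type \II.
We write $\CP_\bG(M,N)$ for the set of equivariant trace preserving ucp
maps from $M$ to $N$. The group $U(N^\beta)$ acts on it by
$\phi\mapsto\Ad u\circ\phi$.

\begin{defn}
An \emph{asymptotic embedding} is a sequence $(\phi_n)_n$ in
$\CP_\bG(M,N)$ such that $\|\phi_n(x)\|_2\to\|x\|_2$ for all $x\in M$.
An \emph{embedding} is a $*$-homomorphism in $\CP_\bG(M,N)$.
\end{defn}

\begin{prop}\label{prop:exist}
There exists an asymptotic embedding of $M$ into $N$.
\end{prop}

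\begin{proof}
Let $\mF=(c_k,p_k)_k$ be an admissible family.
Since $\sum_kc_k\Tr(p_k)=1$, there is a partition of unity $(q_k)_k$ in
$N^\beta$ with $\tau(q_k)=c_k\Tr(p_k)$.
Apply Lemma~\ref{lem:matrix} to $W(p_k\oti1)$ and $q_k$ to get
$\iota_k\colon B(p_kH)\to q_kNq_k$. Then $\tau\iota_k=c_k\Tr$. The map
\[
\phi(x)=\sum_k\iota_k(p_kxp_k)
\]
is ucp and equivariant, and it preserves the trace by \eqref{eq:family}.
For self-adjoint $y\in M$, \eqref{eq:family} and \eqref{eq:comm} give
\[
\|y\|_2^2-\|\phi(y)\|_2^2
=\sum_kc_k\big(\Tr(p_ky^2)-\Tr(p_kyp_ky)\big)=\tfrac12\|y\|_\mF^2.
\]
Now use the families of Theorem~\ref{thm:folner}, and split an arbitrary
element of $M$ into its real and imaginary parts.
\end{proof}

\section{Ultraproduct von Neumann algebras}

We keep the actions $(M,\alpha)$ and $(N,\beta)$, and fix a sequence
$(y_j)_{j\geq1}$ which is $\|\cdot\|_2$-dense in the self-adjoint part of
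the unit ball of $M$.

\subsection{Relative commutants}
Let $\omega$ be a free ultrafilter on $\N$, let $N^\omega$ be the tracial
ultrapower, and put $P=(N^\beta)^\omega\subset N^\omega$.
By Lemma~\ref{lem:average} (1), for every $x\in N$ there is
$u\in U(N^\beta)$ with $\|[u,x]\|_2\geq\frac12\|x-\tau(x)1\|_2$.
Applying this to each term of a representing sequence, we obtain
\begin{equation}\label{eq:irr}
P'\cap N^\omega=\C.
\end{equation}

An asymptotic embedding $(\phi_n)_n$ induces the trace preserving ucp map
$\phi_\omega\colon M\to N^\omega$, $x\mapsto(\phi_n(x))_n$.
It is isometric for $\|\cdot\|_2$, hence a $*$-homomorphism.
Let $X=(x_i)_i$ be a basis of an admissible projection.
By \eqref{eq:row} we have $\beta(\phi_n(X))=(\phi_n(X)\oti1)U$.
Since $U$ is unitary and its entries commute with $N\oti1$, it follows that
$\sum_i\phi_n(x_i)s\phi_n(x_i)^*\in N^\beta$ for $s\in N^\beta$. Therefore
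\begin{equation}\label{eq:P}
\sum_i\phi_\omega(x_i)\,s\,\phi_\omega(x_i)^*\in P
\quad\mbox{for all }s\in P.
\end{equation}

\begin{thm}\label{thm:factor}
For every asymptotic embedding $(\phi_n)_n$, the von Neumann algebra
$\phi_\omega(M)'\cap P$ is a factor.
\end{thm}

\begin{proof}
We identify $M$ with $\phi_\omega(M)$.
Let $z\in M'\cap P$ be a projection with $\kappa=\tau(z)(1-\tau(z))>0$.
We shall find an element of $M'\cap P$ which does not commute with $z$.
By the uniqueness of the trace on $M$,
\begin{equation}\label{eq:z}
\tau(zx)=\tau(z)\tau(x)\quad\mbox{for all }x\in M.
\end{equation}
Let $F\subset M$ be a finite set of self-adjoint elements and
$\varepsilon>0$.

\textbf{Step A}. We find finitely many self-adjoint $a_r\in P$ such that
\begin{equation}\label{eq:ar}
\Big\|\sum_ra_r^2\Big\|_2<2,\qquad
\sum_r\|[a_r,z]\|_2^2>\kappa,\qquad
\sum_r\|[a_r,y]\|_2^2<\varepsilon\quad(y\in F).
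\end{equation}

By Theorem~\ref{thm:folner}, there is an admissible family
$\mF=(c_k,p_k)_k$ with $\|y\|_\mF^2<\varepsilon$ for $y\in F$.
Choose $K$ with $\lambda=\sum_{k\leq K}c_k\Tr(p_k)>1/2$, and a basis
$(x_{k,i})_i$ of each $p_k$. For $y\in N^\omega$ put
\[
\Psi(y)=\sum_{k\leq K}c_k\sum_{i,j}
\tau(x_{k,i}^*yx_{k,j})\,x_{k,i}x_{k,j}^*\in M.
\]
The element $b=\Psi(1)=\sum_{k\leq K}c_k\sum_ix_{k,i}x_{k,i}^*$ satisfies
$\tau(bx)=\sum_{k\leq K}c_k\Tr(p_kx)$ for $x\in M$.
Hence $0\leq b\leq1$ by \eqref{eq:family}, and $\tau(b)=\lambda$. Set
\[
D(y)=2\tau(by^2)-2\tau(y\Psi(y)).
\]
For $y\in F$ we have $\tau(y\Psi(y))=\sum_{k\leq K}c_k\Tr(p_kyp_ky)$, so
\eqref{eq:comm} gives $D(y)\leq\|y\|_\mF^2<\varepsilon$.
On the other hand $\Psi(z)=\tau(z)b$ by \eqref{eq:z}, so
$D(z)=2\lambda\kappa>\kappa$.

Given self-adjoint $s_1,\dots,s_m\in P$, define
\[
a_r=c_k^{1/2}\sum_ix_{k,i}s_lx_{k,i}^*
\quad\mbox{for }r=(k,l),\ k\leq K,\ l\leq m.
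\]
These elements are self-adjoint and lie in $P$ by \eqref{eq:P}. We have
\[
\sum_ra_rya_r=\sum_{k\leq K}c_k\sum_{i,j}
x_{k,i}\Big(\sum_ls_l\,x_{k,i}^*yx_{k,j}\,s_l\Big)x_{k,j}^*.
\]
By \eqref{eq:irr} and Lemma~\ref{lem:average} (2), the $s_l$ can be chosen
so that this sum is as close as we like to $\Psi(y)$ in $\|\cdot\|_2$ for
all $y\in F\cup\{1,z\}$. Then $\sum_ra_r^2$ is close to $b$, and for
$y\in F\cup\{z\}$ the number
\[
\sum_r\|[a_r,y]\|_2^2
=2\tau\Big(y^2\sum_ra_r^2\Big)-2\tau\Big(y\sum_ra_rya_r\Big)
\]
is close to $D(y)$. This proves \eqref{eq:ar}.

\textbf{Step B}. Put $c=\kappa^2/128$. We find $w\in U(P)$ such that
\begin{equation}\label{eq:w}
\|[w,z]\|_2^2\geq c,\qquad
\sum_{y\in F}\|[w,y]\|_2^2\leq|F|\varepsilon/c.
\end{equation}

Let $\epsilon_r$ be independent uniform signs on a finite probability space
$\Omega$, and consider $a=\sum_r\epsilon_ra_r\in L^\infty(\Omega)\oti P$.
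The norms in the next three displays are those of the tracial algebra
$L^\infty(\Omega)\oti N^\omega$.
Orthogonality of the signs gives $\|[a,y]\|_2^2=\sum_r\|[a_r,y]\|_2^2$ for
all $y\in N^\omega$.
Since $|\tau(a_ra_{r'}a_ra_{r'})|\leq\tau(a_r^2a_{r'}^2)$, we also have
\begin{align*}
\|a^2\|_2^2
&=\sum_r\tau(a_r^4)+\sum_{r\neq r'}
\big(2\tau(a_r^2a_{r'}^2)+\tau(a_ra_{r'}a_ra_{r'})\big)\\
&\leq3\Big\|\sum_ra_r^2\Big\|_2^2<16.
\end{align*}
Put $t=\kappa^{1/2}/4\leq1$ and $v=e^{ita}$.
From $[v,y]=i\int_0^te^{isa}[a,y]e^{i(t-s)a}\,ds$ we get
\[
\|[v,y]\|_2^2\leq\|[a,y]\|_2^2<\varepsilon\quad\mbox{for }y\in F.
\]
Next, $\|v-1-ita\|_2\leq\frac12t^2\|a^2\|_2\leq2t^2$.
As $z$ is a projection, $\|[x,z]\|_2\leq\|x\|_2$ for every $x$. Hence
\[
\|[v,z]\|_2\geq t\|[a,z]\|_2-2t^2\geq t\kappa^{1/2}-2t^2=\kappa/8.
\]

Now view $v$ as a random element of $U(P)$.
The random variable $\|[v,z]\|_2^2$ is at most $1$ and has mean at least
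$2c$. So it is at least $c$ on an event of probability at least $c$.
The mean of $\sum_{y\in F}\|[v,y]\|_2^2$ is at most $|F|\varepsilon$, so this
sum is at most $|F|\varepsilon/c$ at some point of that event.
The value of $v$ at this point satisfies \eqref{eq:w}.

\textbf{Step C}. We conclude by a diagonal argument.

The constant $c$ does not depend on $F$ or $\varepsilon$.
Thus for each $m$ there is $w^m\in U(P)$ with $\|[w^m,z]\|_2^2\geq c$ and
$\|[w^m,y_j]\|_2<1/m$ for $j\leq m$.
Represent $w^m$ and $z$ by sequences $(w_n^m)_n$ and $(z_n)_n$ of
contractions in $N^\beta$. The set $I_m$ of all $n\geq m$ with
\[
\|[w_n^m,z_n]\|_2^2>c/2,\qquad
\|[w_n^m,\phi_n(y_j)]\|_2<1/m\quad(j\leq m)
\]
belongs to $\omega$. Put $w_n=w_n^m$ for the largest $m$ with $n\in I_m$,
and $w_n=0$ if there is no such $m$.
Then $w=(w_n)_n\in P$ commutes with every $y_j$, hence with $M$, and
$\|[w,z]\|_2^2\geq c/2$.
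\end{proof}

\subsection{Uniqueness of asymptotic embeddings}
For $\phi,\psi\in\CP_\bG(M,N)$ we set
\[
d(\phi,\psi)=\sum_j2^{-j}\|\phi(y_j)-\psi(y_j)\|_2,\qquad
\bar d(\phi,\psi)=\inf_{u\in U(N^\beta)}d(\Ad u\circ\phi,\psi).
\]
The metric $d$ defines pointwise convergence in $\|\cdot\|_2$.
It is invariant under $U(N^\beta)$, so $\bar d$ is a pseudometric which
depends only on the orbits.

\begin{cor}\label{cor:unique}
Any two asymptotic embeddings $(\phi_n)_n$ and $(\psi_n)_n$ of $M$ into $N$
satisfy $\bar d(\phi_n,\psi_n)\to0$.
\end{cor}

\begin{proof}
The entrywise action of $\beta$ on $M_2(N)$ is minimal, and the maps
$\theta_n=\diag(\phi_n,\psi_n)$ form an asymptotic embedding of $M$ into
$M_2(N)$. By Theorem~\ref{thm:factor}, $\theta_\omega(M)'\cap M_2(P)$ is a
factor. It contains the projections $\diag(1,0)$ and $\diag(0,1)$, which have
the same trace and are therefore equivalent in it.
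This gives $u\in U(P)$ with $\Ad u\circ\phi_\omega=\psi_\omega$.
Representing $u$ by unitaries of $N^\beta$, we get
$\lim_{n\to\omega}\bar d(\phi_n,\psi_n)=0$.
This holds for every free ultrafilter $\omega$.
\end{proof}

\section{Main theorem}

\subsection{Existence of embeddings}
The metric $d$ on $\CP_\bG(M,N)$ is complete.
Indeed, a Cauchy sequence $(\phi_n)_n$ converges pointwise in $\|\cdot\|_2$
to a trace preserving ucp map $\phi$. The maps $\phi_n\oti\id$ contract
$\|\cdot\|_2$ and converge to $\phi\oti\id$ on elementary tensors, hence on
all of $M\oti A$. Since $\beta$ is isometric for $\|\cdot\|_2$ by
\eqref{eq:trace}, the limit $\phi$ is equivariant.

\begin{lem}\label{lem:embed}
Let $\alpha$ be a minimal action on the AFD factor $M$ of type \II, and
$\beta$ a minimal action on a factor $N$ of type \II.
Then there is an embedding of $M$ into $N$, and any two embeddings
$\phi,\psi$ satisfy $\bar d(\phi,\psi)=0$.
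\end{lem}

\begin{proof}
The second assertion is Corollary~\ref{cor:unique} for constant sequences.
For the first, take an asymptotic embedding $(\phi_n)_n$ by
Proposition~\ref{prop:exist}. Corollary~\ref{cor:unique} applies to any two
of its subsequences, so it is a Cauchy sequence for $\bar d$.
After passing to a subsequence we have
$\bar d(\phi_n,\phi_{n+1})<2^{-n}$.
Conjugating $\phi_2,\phi_3,\dots$ in turn by unitaries of $N^\beta$, we
arrange that $d(\phi_n,\phi_{n+1})<2^{-n}$.
The limit in $\CP_\bG(M,N)$ is isometric for $\|\cdot\|_2$, and hence is an
embedding.
\end{proof}

\subsection{Intertwining argument}
We can now prove the theorem of Masuda and Tomatsu.

\begin{thm}\label{thm:main}
Let $\bG$ be a compact Kac algebra, and let $\alpha$ and $\beta$ be minimal
actions of $\bG$ on AFD factors $M$ and $N$ of type \II.
Then there is an isomorphism $\theta\colon M\to N$ with
$\beta\theta=(\theta\oti\id)\alpha$.
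\end{thm}

\begin{proof}
By Lemma~\ref{lem:embed} there are embeddings in both directions.
If $\phi\colon M\to N$ and $\psi\colon N\to M$ are embeddings, then the same
lemma gives $\bar d(\psi\phi,\id_M)=0$ and $\bar d(\phi\psi,\id_N)=0$.
So we can make $\psi\phi$ close to the identity on any finite set by
conjugating $\psi$ with a unitary of $M^\alpha$, and likewise for $\phi\psi$.

Starting from any $\phi_1$, we can therefore choose successively
$F_1,\psi_1,G_1,\phi_2,F_2,\dots$ as follows.
The maps $\phi_n\colon M\to N$ and $\psi_n\colon N\to M$ are embeddings.
The finite sets $F_n\subset M$ and $G_n\subset N$ are increasing, their
unions are $\|\cdot\|_2$-dense in the unit balls, and
\begin{enumerate}
\item $\|\psi_n\phi_n(x)-x\|_2<2^{-n}$ for $x\in F_n$, and
$\phi_n(F_n)\subset G_n$,
\item $\|\phi_{n+1}\psi_n(y)-y\|_2<2^{-n}$ for $y\in G_n$, and
$\psi_n(G_n)\subset F_{n+1}$.
\end{enumerate}
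For $x\in F_n$ we then have
\begin{align*}
\|\phi_{n+1}(x)-\phi_n(x)\|_2
&\leq\|\phi_{n+1}(x-\psi_n\phi_n(x))\|_2
+\|\phi_{n+1}\psi_n(\phi_n(x))-\phi_n(x)\|_2\\
&<2^{1-n}.
\end{align*}
In the same way $\|\psi_{n+1}(y)-\psi_n(y)\|_2<2^{1-n}$ for $y\in G_n$.
Hence $(\phi_n)_n$ and $(\psi_n)_n$ converge pointwise to embeddings $\theta$
and $\theta'$. All these maps are isometric for $\|\cdot\|_2$, so (1) and (2)
give $\theta'\theta=\id_M$ and $\theta\theta'=\id_N$.
Thus $\theta$ is an equivariant isomorphism.
\end{proof}

\end{document}
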